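\documentclass[aps,prd,showkeys]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\medskip\underline{\it #1}}

\begin{document}

\title{The decomposition theorem for gluon fields of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge-invariant separation of parton spin from orbital angular momentum uses the decomposition $A_\mu=A^{\rm phys}_\mu+A^{\rm pure}_\mu$. In the light-cone contour gauge it requires that the gluon field have a limit at infinity and that this limit be a pure gauge. We derive both properties from the field equations, with no fall-off or smallness assumption. For every smooth Yang--Mills solution of finite energy, the components tangent to a light front decompose on every light front. An integrable quark current is allowed. Without quarks, the retarded and advanced physical fields differ uniformly by at most a constant times $gM$, where $M$ is the invariant mass crossing the front. The fourth component can fail to have a limit. We show that all four components decompose outside a set of light-like directions of zero electrostatic capacity, and that this size is optimal when currents are admitted.
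\end{abstract}
\keywords{Contour gauge, light front, Wilson line, spin and orbital angular momentum.}
\maketitle

\head{Introduction.}
The nucleon spin can be shared among quarks and gluons in the manner of Jaffe and Manohar \cite{JM} or of Ji \cite{Ji}. The first scheme separates the gluon spin from the gluon orbital angular momentum (AM). It becomes gauge invariant \cite{BJ,Chen} if one can write
\begin{equation}\label{dec}
A_\mu=A^{\rm phys}_\mu+A^{\rm pure}_\mu ,
\end{equation}
where the first term is gauge covariant and the second is a pure gauge. The splitting that reproduces the measured gluon helicity \cite{Hatta,Lorce} comes from the contour gauge \cite{IKR} whose contours are light rays. In the gauge $A^+=0$ it identifies $A^{\rm pure}$ with the value of $A$ at light-cone infinity. Two facts are therefore needed: this boundary value must exist, and it must be a pure gauge.

Anikin and Zhevlakov \cite{AZ} proposed to treat Eqn.~(\ref{dec}) as a theorem and located the residual gauge freedom in the boundary field (see also \cite{Comp}). Their argument presupposes the boundary value and places no condition on the field. Some condition is necessary. A constant chromomagnetic field parallel to the rays has trivial Wilson lines along them, yet its boundary value has non-zero field strength.

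Other work on the spin decomposition \cite{Hatta,Lorce} and on transverse gauge links \cite{BJY,Gao} postulates the required behavior at infinity. Finite energy has been offered as a heuristic reason for it \cite{Benzke}. However, the energy controls the square of the field strength, whereas the potential is its integral over an infinite ray. The best rigorous route known to us is through the decay estimates of Wei, Yang and Yu \cite{WYY}. They assume a finite energy with weight $|{\bf x}|^{\gamma}$, $\gamma>1$, and weighted bounds on two more derivatives, which excludes Coulomb tails.

In this paper we prove the decomposition from the unweighted energy alone. Theorem~\ref{T1} treats $A^+$ and $A_\perp$, the components that enter the light-front AM, on every light front. It also bounds the dependence on the boundary prescription. Theorem~\ref{T2} treats all four components and determines how large the set of bad directions can be. As in \cite{AZ}, the statements concern individual field configurations.

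\head{Gauge transform and light-front conventions.}
Let $A_\mu$ be a smooth $SU(N)$ field on Minkowski space. We put
\begin{equation}
A^U_\mu=UA_\mu U^{-1}+\frac ig U\partial_\mu U^{-1},\qquad
D_\mu=\partial_\mu-ig[A_\mu,\cdot\,],\qquad J_\nu=D^\mu G_{\mu\nu},
\end{equation}
where $G_{\mu\nu}$ is the field strength. The last equation defines the current. We write $\langle X,Y\rangle=2\,{\rm tr}\,XY$ and $|X|^2=2\,{\rm tr}\,X^\dagger X$. Constants $C$ depend only on $N$ unless a subscript says otherwise. As usual, $W^{1,p}$ consists of the functions that lie in $L^p$ with their first derivatives, and $H^1=W^{1,2}$.

For $n=(1,\omega)$ with $\omega\in S^2$, the retarded and advanced physical fields are \cite{Hatta,Lorce}
\begin{equation}\label{phys}
A^{\rm phys}_\mu(x)=\lim_{S\to\mp\infty}\int_S^0 ds\,[x;x+sn]\,n^\nu G_{\nu\mu}(x+sn)\,[x+sn;x],
\end{equation}
where $[x;y]$ is the straight Wilson line. Transport along $n$ from $x^0=0$ gives a smooth gauge with $n\cdot A=0$. In any such gauge the integral equals $A_\mu(x)-A_\mu(x+Sn)$, so that $A^{\rm pure}_\mu=\lim A_\mu(x+Sn)$ if the limit exists.

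Any light front can be brought to the form $\Sigma=\{x^0+x^3=0\}$. Its points are $(s,z_1,z_2,-s)$ and its rays have $n=(1,0,0,-1)$. Thus $A_s=n\cdot A=\sqrt2A^+$. With $i=1,2$, define
\begin{equation}
\alpha_i=n^\mu G_{\mu i},\quad \rho=G_{30},\quad \sigma=G_{12},\quad j=n\cdot J,\qquad
\alpha=\alpha_1-i\alpha_2,\quad \beta=\rho+i\sigma .
\end{equation}
The Gauss law is $D_s\rho+D_i\alpha_i=j$ and the Bianchi identity is $D_s\sigma=D_1\alpha_2-D_2\alpha_1$. Together they read
\begin{equation}\label{CR}
(D_1+iD_2)\alpha=j-D_s\beta .
\end{equation}
The gluon momentum crossing $\Sigma$ is $P^\mu=\int T^{\mu\nu}n_\nu\,ds\,d^2z$, where $T^{\mu\nu}$ is the symmetric energy-momentum tensor. We set $M^2=P^\mu P_\mu$ and
\begin{equation}
\Phi=2P^0=\int_\Sigma\big(|\alpha|^2+|\beta|^2\big)\,ds\,d^2z,\qquad
q_\gamma(z)=\int_\Sigma\frac{|j(s,z')|}{|z-z'|^\gamma}\,ds\,d^2z' .
\end{equation}
If $q_0<\infty$, then $q_1\in L^p_{\rm loc}$ for $p<2$, and $q_{1/2}^2\le q_0q_1$.

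Finally, let
\begin{equation}
{\cal E}=\int T^{00}(0,{\bf x})\,d^3x+\int|{\bf J}^a\cdot{\bf E}^a|\,d^4x
\end{equation}
be the initial gluon energy plus the total energy exchanged with the current. For every function $\tau({\bf x})$ with Lipschitz constant at most one, the standard energy inequality holds:
\begin{equation}\label{flux}
\int\big(T^{00}-T^{0k}\partial_k\tau\big)\Big|_{x^0=\tau({\bf x})}\,d^3x\le{\cal E}.
\end{equation}
For compactly supported $\tau$ this is the divergence theorem between the graph and $x^0=0$. In general, truncate $\tau$ at $\pm(R-|{\bf x}|)_+$ and let $R\to\infty$; the integrand is non-negative.

In particular, $P^0\le{\cal E}$ on every light front. If $J$ is the current of a classical Dirac field $\psi$, then $|j|\le Cg\,n_\mu\bar\psi\gamma^\mu\psi$. The same argument for the conserved causal current $\bar\psi\gamma^\mu\psi$ gives $q_0\le Cg\int\psi^\dagger\psi\,d^3x$ on every front.

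\head{Contour gauge at finite energy.}
Our main result is the following.

\begin{theorem}\label{T1}
Suppose that $\Phi<\infty$ and $q_0<\infty$ on $\Sigma$. Let $1\le p<2$, or $1\le p\le2$ if $j=0$.

(a) In any smooth gauge with $A_s=0$, the field $A_i(s,z)$ has limits $a^{\rm ret}_i(z)$ and $a^{\rm adv}_i(z)$ as $s\to-\infty$ and $s\to+\infty$. The convergence holds for almost every $z$ and in $L^p_{\rm loc}(\mathbb R^2)$.

(b) Each limit equals $(i/g)U\partial_iU^{-1}$ for a map $U\in W^{1,p}_{\rm loc}(\mathbb R^2,SU(N))$, unique up to a constant right factor. Hence Eqn.~(\ref{phys}) gives a decomposition (\ref{dec}) of $A_s,A_1,A_2$ on $\Sigma$. It is the only one in which $A^{\rm phys}_s=0$ and $A_i^{\rm phys}$ vanishes at the chosen end.

(c) For almost every $z$ and all $s$,
\begin{equation}\label{memory}
\big|A_i^{\rm phys,ret}(s,z)-A_i^{\rm phys,adv}(s,z)\big|\le C\big[gM+(1+gq_0)\,q_1(z)\big].
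\end{equation}
\end{theorem}

By Eqn.~(\ref{flux}), the theorem applies on every light front to every source-free solution of finite energy. Such solutions exist globally for arbitrarily large smooth data \cite{EM}.

A Borel set $Z\subset S^2$ has zero (electrostatic) capacity if $\mu(Z)=0$ for every positive measure $\mu$ of finite Coulomb energy
\[
I(\mu)=\iint\frac{d\mu(\omega)\,d\mu(\omega')}{|\omega-\omega'|}.
\]
Such a set has zero area and Hausdorff dimension at most one \cite{Landkof}.

\begin{theorem}\label{T2}
(a) If ${\cal E}<\infty$, there is a set $Z\subset S^2$ of zero capacity with the following property. For $\omega\notin Z$, the integral (\ref{phys}) converges absolutely in $L^2_{\rm loc}(\mathbb R^4)$ for all four $\mu$, and $A_\mu-A_\mu^{\rm phys}=(i/g)U\partial_\mu U^{-1}$ with $U\in W^{1,2}_{\rm loc}(\mathbb R^4,SU(N))$.

(b) For every compact $Z\subset S^2$ of zero capacity, there is a field with ${\cal E}<\infty$ whose retarded limit (\ref{phys}) fails to exist for every $\omega\in Z$. If $Z$ is a single point, the field can be taken source-free.
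\end{theorem}

In the proofs we set $g=1$. The replacements $A\to gA$, $j\to gj$ and $P^\mu\to g^2P^\mu$ restore the coupling.

\head{Color frames around a light ray.}
To prove Theorem~\ref{T1} we invert Eqn.~(\ref{CR}) by the Cauchy formula. This requires comparing color on a given ray with color elsewhere on $\Sigma$. We take the ray to be the axis $z=0$ and put
\[
r=|z|,\qquad \|u\|_*^2=\int|u|^2\,r^{-2}\,ds\,d^2z .
\]
The weight is the square of the modulus of the Cauchy kernel. We will extend a color vector off the axis so that its covariant derivative has finite norm $\|\cdot\|_*$. The obstacle is that Hardy's inequality fails logarithmically in two dimensions. The first lemma shows that an equation of the Gauss-law type removes the logarithm.

A bar denotes the average of each Cartesian component over the circle of radius $r$ at fixed $s$.

\begin{lemma}\label{L1}
Let $b=(b_s,b_1,b_2)$, $h$ and $f$ be smooth real matrix functions supported in the unit ball of $\mathbb R^3$, with $\Delta_zb_s=\partial_sh+f$. Put $c(s)=b_s(s,0)$ and $K=\|b\|_{H^1}+\|h\|_2+\|r^{-1/2}f\|_1$. Then $\|c\|_{L^2(\mathbb R)}\le CK$, and there is a smooth $\Lambda$ such that
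\begin{equation}\label{hardy}
\|b_s-c-\partial_s\Lambda\|_*+\|b_i-\partial_i\Lambda\|_*\le CK,\qquad
|\Lambda|\le CKr^{1/2}+r|\bar b| .
\end{equation}
\end{lemma}

The bound on $c$ is a sharp trace estimate of the kind introduced by Klainerman and Rodnianski \cite{KR} for bounded pieces of null hypersurfaces with small curvature flux. Their bilinear estimate is the analogue of Eqn.~(\ref{memory}) at first order in $g$.

\begin{proof}
Wirtinger's inequality on circles gives $\|b-\bar b\|_*\le\|\nabla b\|_2$. Let $\Gamma_r=\exp(r^2\partial_s^2)$, and let $\lambda$ be the Fourier variable of $s$. Since $1-e^{-r^2\lambda^2}\le r|\lambda|$, we have $\|\bar b_s-\Gamma_r\bar b_s\|_*\le\|\partial_sb\|_2$. Green's formula in the plane gives
\[
\bar b_s-c=\frac1{2\pi}\int_{|y|<r}\ln\frac r{|y|}\,(\partial_sh+f)(s,y)\,d^2y .
\]
The operator $\Gamma_r\partial_s$ has norm at most $C/r$ on $L^2(ds)$, and $\Gamma_r$ has norm at most $Cr^{-1/2}$ from $L^1(ds)$ to $L^2(ds)$. Hence
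\begin{equation}\label{green}
\|\Gamma_r(\bar b_s-c)\|_{L^2(ds)}\le C\int_{|y|<r}\ln\frac r{|y|}
\left(\frac{\|h(\cdot,y)\|_2}{r}+\frac{\|f(\cdot,y)\|_1}{r^{1/2}}\right)d^2y .
\end{equation}
We take the norm of this in $L^2(dr/r)$. By the Cauchy--Schwarz inequality with weight $|y|$, the square of the first term is at most $Cr^{-1}\int_{|y|<r}|y|\,\|h(\cdot,y)\|_2^2\,d^2y$. Its integral against $dr/r$ is $C\|h\|_2^2$. For the second term we use Minkowski's inequality and $\int_{|y|}^\infty r^{-2}\ln^2(r/|y|)\,dr=2/|y|$. Altogether,
\begin{equation}\label{bs}
\|b_s-\Gamma_rc\|_*\le CK .
\end{equation}

On the annulus $\frac12<r\sqrt{1+\lambda^2}<1$ we have $e^{-r^2\lambda^2}\ge e^{-1}$, and $\int d^2z/r^2$ over it is a constant. Thus
\[
|\hat c(\lambda)|^2\le C\int\Big(r^{-2}\big|\hat b_s-e^{-r^2\lambda^2}\hat c\big|^2+(1+\lambda^2)|\hat b_s|^2\Big)d^2z .
\]
Integration in $\lambda$ gives $\|c\|_2\le CK$.

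Now define
\[
\Lambda=\Lambda_0+z_k\bar b_k,\qquad \hat\Lambda_0=\frac{e^{-r^2\lambda^2}-1}{i\lambda}\,\hat c ,
\]
with a sum over $k=1,2$. Then $\partial_s\Lambda_0=\Gamma_rc-c$, and Cauchy--Schwarz in $\lambda$ gives $|\Lambda_0|\le Cr^{1/2}\|c\|_2$. Moreover $|\partial_r\hat\Lambda_0|=2r|\lambda|e^{-r^2\lambda^2}|\hat c|$, so $\|\partial_i\Lambda_0\|_*\le C\|c\|_2$. Finally,
\begin{align*}
b_s-c-\partial_s\Lambda&=(b_s-\Gamma_rc)-z_k\partial_s\bar b_k,\\
b_i-\partial_i\Lambda&=(b_i-\bar b_i)-z_k\partial_i\bar b_k-\partial_i\Lambda_0 .
\end{align*}
Since $\|z_k\nabla\bar b_k\|_*\le\|\nabla b\|_2$, Eqn.~(\ref{hardy}) follows.
\end{proof}

We next use Uhlenbeck's theorem \cite{Uhl} in the following form. If a connection on the unit ball of $\mathbb R^3$ has sufficiently small $\|G\|_2$, it is gauge equivalent to a divergence-free connection with $\|A\|_{H^1}\le C\|G\|_2$. For a smooth connection the transformation is smooth in the open ball, by elliptic regularity.

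Fix a gauge with $A_s=0$ and a Hermitian traceless matrix $e$ with $|e|=1$. Below, $D=(D_s,D_1,D_2)$.

\begin{lemma}\label{L2}
There is $\varepsilon\in(0,1]$, depending only on $N$, with the following property. Suppose that, on the ball of radius $\ell$ about $(s_0,0)$,
\begin{equation}\label{small}
\ell\int\big(|\alpha|^2+|\beta|^2\big)\le\varepsilon,\qquad
\ell\Big(\int r^{-1/2}|j|\Big)^2\le\varepsilon .
\end{equation}
Then on the slab $|s-s_0|\le\ell/4$ there is a smooth adjoint field $V$ with $V=e$ on the axis, $V=0$ for $r\ge\ell/4$, and $\|DV\|_*^2\le C/\ell$.
\end{lemma}

\begin{proof}
The statement is invariant under dilations, so let $\ell=1$ and $s_0=0$. Pass to Uhlenbeck's gauge for $(A_s,A_1,A_2)$. The Gauss law becomes
\[
\Delta_zA_s=\partial_s(\rho+\partial_kA_k)-j+Q,\qquad
Q=-i[A_s,\rho]-i[A_k,\alpha_k]-i\partial_k[A_s,A_k].
\]
The embedding $H^1\subset L^6$ gives $\|Q\|_{3/2}\le C$.

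Let $\zeta$ be a cutoff supported in the open unit ball and equal to one on the ball of radius $1/2$. Put $b=-i\zeta[A,\cdot\,]$, so that $D=\partial+b$ where $\zeta=1$. Then $b$ satisfies the equation of Lemma~\ref{L1}, with $h$ coming from $\zeta(\rho+\partial_kA_k)$. The function $f$ collects $\zeta(Q-j)$ and the terms with derivatives of $\zeta$, which are bounded in $L^2$. Since $r^{-1/2}$ lies in $L^3$ of the ball, H\"older's inequality gives $K\le C$.

In the new gauge $e$ becomes a unit vector $w(s)$ on the axis, with $w'=-cw$ for $|s|\le1/4$. Put $\tilde V=(1-\Lambda)w$, which equals $w$ on the axis. For $|s|,r\le1/4$,
\[
D_s\tilde V=(b_s-c-\partial_s\Lambda+\Lambda c-b_s\Lambda)w,\qquad
D_i\tilde V=(b_i-\partial_i\Lambda-b_i\Lambda)w .
\]
The linear terms are controlled by Eqn.~(\ref{hardy}). For the others,
\[
\|b\Lambda\|_*\le C\|b\|_6+C\|b\|_4^2\le C,\qquad
\sup_s\|\Lambda/r\|_{L^2(r<1)}\le C+\sup_s\|b(s,\cdot)\|_2\le C .
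\]
The second bound and $\|c\|_2\le C$ control $\Lambda c$. Multiply $\tilde V$ by a cutoff in $r$ that equals one near the axis and vanishes for $r\ge1/4$. The second bound also controls the resulting extra term. Returning to the original gauge gives $V$.
\end{proof}

We now join these fields along the whole ray. The radius is adapted to the local energy, as in Shen's auxiliary function for Schr\"odinger operators \cite{Shen}. Assume that $\kappa=q_{1/2}(0)<\infty$ and put
\[
\phi(s)=\int\big(|\alpha|^2+|\beta|^2+\kappa r^{-1/2}|j|\big)\,d^2z,\qquad
\Phi'=\int\phi\,ds=\Phi+\kappa^2 .
\]
We may assume $\Phi'>0$, since otherwise $\alpha=\beta=0$. Define $\ell(s)$ as the unique solution of
\begin{equation}\label{ell}
\ell\int_{s-\ell}^{s+\ell}\phi(s')\,ds'=\varepsilon .
\end{equation}
Then Eqn.~(\ref{small}) holds on the ball of radius $\ell(s)$ about $(s,0)$. Inclusion of intervals gives $|\ell(s)-\ell(s')|\le|s-s'|$. Also $\ell\ge\varepsilon/\Phi'$, and $\ell(s)\to\infty$ as $|s|\to\infty$ because $\phi$ is integrable.

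\begin{lemma}\label{L3}
There is a locally Lipschitz adjoint field $V$ on $\Sigma$ with $|V|\le1$, $V=e$ on the axis, $V=0$ for $r\ge\ell(s)$, and $\|DV\|_*^2\le C\Phi'$.
\end{lemma}

\begin{proof}
The map $s\mapsto s+\ell(s)/8$ is an increasing bijection of $\mathbb R$. Iterating it in both directions gives points $s_k$, $k\in\mathbb Z$, with $s_{k+1}=s_k+\ell_k/8$ and $\ell_k=\ell(s_k)$. They tend to $\pm\infty$, and $7/8\le\ell_{k+1}/\ell_k\le9/8$. We claim that
\begin{equation}\label{sum}
\sum_k\ell_k^{-1}\le C\Phi' .
\end{equation}
Go through the intervals $I_k=[s_k-\ell_k,s_k+\ell_k]$ in order of increasing length, and keep each one that is disjoint from those already kept. Every $I_k$ meets a kept $I_m$ with $\ell_m\le\ell_k$. Fix $m$ and an integer $d\ge0$, and consider the $I_k$ that meet $I_m$ and have $2^d\ell_m\le\ell_k<2^{d+1}\ell_m$. Their centers lie within $3\cdot2^d\ell_m$ of $s_m$ and are at least $2^d\ell_m/8$ apart, so there are at most $49$ of them. Hence
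\[
\sum_k\ell_k^{-1}\le98\sum_{m\ \rm kept}\ell_m^{-1}
=\frac{98}\varepsilon\sum_{m\ \rm kept}\int_{I_m}\phi\le\frac{98}\varepsilon\,\Phi' .
\]

Let $V_k$ be the field of Lemma~\ref{L2} at $s_k$. Both $V_k$ and $V_{k+1}$ are defined for $s_k\le s\le s_{k+1}$ and vanish there for $r\ge9\ell_k/32$, a radius smaller than $\ell(s)$. On this slab put $V=(1-t)V_k+tV_{k+1}$, with $t=8(s-s_k)/\ell_k$.

The only new term in $DV$ has modulus $8y/\ell_k$, where $y=|V_{k+1}-V_k|$. The function $y$ vanishes on the axis and satisfies $|\partial_ry|\le|D(V_{k+1}-V_k)|$. Along each radius,
\[
y^2\le\frac{r^2}2\int_0^\infty|\partial_{r'}y|^2\,\frac{dr'}{r'} .
\]
Therefore $\|y\|_*\le\ell_k\|D(V_{k+1}-V_k)\|_*$ on the slab, and the slab contributes at most $C/\ell_k$ to $\|DV\|_*^2$. Now use Eqn.~(\ref{sum}). Finally, replace $V$ by $V/\max(1,|V|)$, which does not increase $|DV|$.
\end{proof}

\head{Boundary fields and the gluon field decomposition.}
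The limits need not be smooth, so we need a criterion for a rough field to be a pure gauge. For flat $L^2$ connections a result of this kind is due to Auckly and Kapitanski \cite{AK}.

\begin{lemma}\label{L4}
On a ball $\mathbb B\subset\mathbb R^d$, let smooth fields $A^{(k)}$ tend to $a$ in $L^1$, and let their field strengths tend to zero in $L^1$. Then $a=iU\partial U^{-1}$ with $U\in W^{1,1}(\mathbb B,SU(N))$, unique up to a constant right factor.
\end{lemma}

\begin{proof}
In the Fock--Schwinger gauge centered at $y$, the potential obeys $|A'(x)|\le C_{\mathbb B}\int_0^1|G(y+t(x-y))|\,dt$. Integrate over $x,y\in\mathbb B$, first in $x$ if $t\ge1/2$ and first in $y$ otherwise. This shows that $\|A'\|_1\le C_{\mathbb B}\|G\|_1$ for some $y$.

We obtain gauge transformations with $\partial U_k=iA^{(k)}U_k-iU_kA'^{(k)}$ and $A'^{(k)}\to0$ in $L^1$. They are bounded in $W^{1,1}$, so a subsequence converges almost everywhere to some $U$ with values in $SU(N)$. In the limit, $\partial U=iaU$. Two solutions satisfy $\partial(U^{-1}U')=0$.
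\end{proof}

By uniqueness, solutions on increasing balls can be matched to give one on $\mathbb R^d$. If $a\in L^p_{\rm loc}$, then $U\in W^{1,p}_{\rm loc}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Work with $A_s=0$ and put ${\cal A}=A_1-iA_2$, so that $\alpha=\partial_s{\cal A}$. Define
\[
Y(z)^2=\int|\alpha(s,z)|^2ds+\int ds\int_{|z'-z|<1}\frac{|\beta(s,z')|^2}{|z'-z|}\,d^2z' .
\]
Then $\int Y^2d^2z\le2\pi\Phi$. Thus $Y$ and $q_1$ are finite for almost every $z$. Fix such a point, move it to the origin, and take $V$ from Lemma~\ref{L3}.

A compactly supported Lipschitz function obeys the Cauchy formula
\[
u(0)=-\frac1{2\pi}\int\frac{(\partial_1+i\partial_2)u}{z_1+iz_2}\,d^2z .
\]
Apply it to $u=\langle V,\alpha\rangle$, use Eqn.~(\ref{CR}), and move $D_s$ onto $V$. With
\[
F(s)=\frac1{2\pi}\int\frac{\langle V,\beta\rangle}{z_1+iz_2}\,d^2z,\qquad
X(s)=\langle e,{\cal A}(s,0)\rangle-F(s),
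\]
the result is
\begin{equation}\label{key}
\frac{dX}{ds}=-\frac1{2\pi}\int
\frac{\langle(D_1+iD_2)V,\alpha\rangle+\langle D_sV,\beta\rangle+\langle V,j\rangle}{z_1+iz_2}\,d^2z .
\end{equation}
Each field term is a product of two square-integrable factors. Hence
\begin{equation}\label{BV}
\int\Big|\frac{dX}{ds}\Big|\,ds\le C\|DV\|_*\Phi^{1/2}+Cq_1\le C\big[\Phi+(1+q_0)q_1\big],
\end{equation}
and $X$ has limits at both ends.

It remains to remove $F$. Since $|V|\le1$ and $V=0$ for $r\ge\ell(s)$,
\[
|F(s)|^2\le C\int_{r<1}\frac{|\beta|^2}r\,d^2z+C\ln\big(2+\ell(s)\big)\int|\beta|^2d^2z .
\]
Integrate over $[s,s+1]$. The first term gives at most $CY^2$ and tends to zero as $|s|\to\infty$. If $\ell(s)\ge1$, the second gives at most $C\ln(3+\ell(s))/\ell(s)$ by Eqn.~(\ref{ell}), and this also tends to zero. If $\ell(s)<1$, it gives at most $C\Phi$. It follows that
\begin{equation}\label{avg}
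\Big|\langle e,{\cal A}(s,0)\rangle-\int_s^{s+1}X\,ds'\Big|
\le\int_s^{s+1}\big(|\alpha(s',0)|+|F(s')|\big)\,ds'
\end{equation}
tends to zero at both ends and never exceeds $C(1+\Phi+Y)$.

Letting $e$ run over a basis, we get the limits in (a) for almost every $z$, together with
\begin{align}
|a_i^{\rm adv}(z)-a_i^{\rm ret}(z)|&\le C\big[\Phi+(1+q_0)q_1(z)\big],\label{jump}\\
\sup_s|A_i(s,z)-A_i(0,z)|&\le C\big[1+\Phi+Y(z)+(1+q_0)q_1(z)\big].\nonumber
\end{align}
The last bound lies in $L^p_{\rm loc}$, so dominated convergence completes (a).

For (b), $\sigma\in L^2(\Sigma)$ gives a sequence of values of $s$, tending to either end, along which $\|\sigma(s,\cdot)\|_2\to0$. Lemma~\ref{L4} then provides $U$. In any decomposition with $A_s^{\rm phys}=0$, the pure gauge has vanishing $s$-component in our gauge, so it does not depend on $s$. If $A_i^{\rm phys}$ vanishes at the chosen end, that pure gauge equals $a_i$.

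For (c), the left side of Eqn.~(\ref{memory}) equals that of Eqn.~(\ref{jump}). Longitudinal and transverse light-front boosts preserve $\Sigma$, the label $z$ of each ray and the form $j\,ds$ along it. They also preserve $A_i$, because $A_s=0$. We may therefore use Eqn.~(\ref{jump}) in any of these frames. A transverse boost sets $P_\perp=0$, and the infimum of $P^0$ over longitudinal boosts is then $M$. So $\Phi$ may be replaced by $2M$. Restoring $g$ gives Eqn.~(\ref{memory}).
\end{proof}

\head{The fourth component and exceptional directions.}
The component $A^-$ is not tangent to the front, and Eqn.~(\ref{key}) does not control it. Here we average over directions, in the spirit of Beurling's theorem on radial limits \cite{Beurling}.

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
We treat the retarded field; time reversal gives the advanced one. Let $\mathbb B$ be the Euclidean ball of integer radius $R$ about the origin of $\mathbb R^4$. At a point $y$ put $u=-{\bf y}/|{\bf y}|$ and $\Theta=T^{00}-u_lT^{0l}$. This is the flux density in Eqn.~(\ref{flux}) for the cones $\tau={\rm const}-|{\bf y}|$. It equals $(|\alpha|^2+|\beta|^2)/2$ computed for the null vector $(1,u)$. Hence
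\begin{equation}\label{good}
\sum_\mu|n^\nu G_{\nu\mu}|^2\le C\Theta+C|u-\omega|^2\,T^{00}.
\end{equation}

For $2^k\ge4R$ let
\[
S_k=\big\{y:\ \big|y^0+|{\bf y}|\big|\le2R,\ \ 2^{k-1}\le-y^0\le2^{k+2}\big\}.
\]
Let $\nu_k$ be the image on $S^2$, under $y\mapsto u$, of the measure $(\Theta+4^{-k}T^{00})\,d^4y$ on $S_k$. The sets $S_k$ have bounded overlap. Using Eqn.~(\ref{flux}) on cones for the first term and on time slices for the second, we find $\sum_k\nu_k(S^2)\le C_R\,{\cal E}$.

If $x\in\mathbb B$ and $2^k\le s\le2^{k+1}$, then $y=x-sn$ lies in $S_k$ and $|u-\omega|\le\delta_k:=2R\,2^{-k}$. A given $y$ arises only from an interval of $s$ of length at most $2R$. Eqn.~(\ref{good}) and Cauchy--Schwarz give
\[
N_k(\omega):=\int_{2^k}^{2^{k+1}}\|n^\nu G_{\nu\mu}(\cdot-sn)\|_{L^2(\mathbb B)}\,ds
\le C_R\,2^{k/2}\,\nu_k\big(\{|u-\omega|\le\delta_k\}\big)^{1/2}.
\]
Divide $\mathbb R^3$ into cubes $Q$ of side $2^{-k}$. Their $\delta_k$-neighborhoods overlap at most $C_R$ times. For any positive measure $\mu$ on $S^2$, Cauchy--Schwarz in $k$ and $Q$ yields
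\begin{equation}\label{cap}
\int\sum_kN_k\,d\mu\le C_R\,{\cal E}^{1/2}\Big(\sum_k2^k\sum_Q\mu(Q)^2\Big)^{1/2}
\le C_R\sqrt{{\cal E}\,I(\mu)} .
\end{equation}
The last step holds because $\omega$ and $\omega'$ share a cube only if $2^k\le\sqrt3/|\omega-\omega'|$. So $\sum_kN_k<\infty$ for every $R$, outside a Borel set of zero capacity. This is the stated convergence.

Next, take finitely many distinct directions. For large $s$ the balls $\mathbb B-sn$ are disjoint and lie in one time slab of thickness $2R$. Hence
\[
\sum_\omega\liminf_{s\to\infty}\|G(\cdot-sn)\|^2_{L^2(\mathbb B)}\le CR\,{\cal E}.
\]
The lower limit therefore vanishes, for every $R$, outside a countable set of directions. Such a set has zero capacity. For the remaining directions, apply Lemma~\ref{L4} to $A(\cdot-sn)$ in a gauge with $n\cdot A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
All fields below are multiples of one color generator, so the equations are linear.

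For compact $Z$ of zero capacity there is a finite positive measure $\mu$ on $S^2$ with $I(\mu)<\infty$ and $\int d\mu(\omega')/|\omega-\omega'|=\infty$ for all $\omega\in Z$ \cite{Landkof}. One may take the sum of the equilibrium measures of closed neighborhoods of $Z$ in $S^2$ with capacities at most $4^{-k}$. Choose smooth compactly supported functions $\eta\ge0$ on $\mathbb R^3$ and $\chi$ on $\mathbb R$, with $\eta=1$ on the ball of radius $3$ and $\chi'=1$ on $[-3,3]$. With $\langle{\bf y}\rangle=(1+|{\bf y}|^2)^{1/2}$, put
\[
h({\bf y})=\int d\mu(\omega')\int_0^\infty\eta({\bf y}+t\omega')\,dt,\qquad
A_0=0,\quad A_l=\chi\big(y^0+\langle{\bf y}\rangle\big)\,h({\bf y})\,\frac{y^l}{\langle{\bf y}\rangle}.
\]
Two half-infinite tubes of fixed radius starting at the origin overlap in a volume $O(1/|\omega-\omega'|)$. Hence $h$ and all its derivatives lie in $L^2(\mathbb R^3)$. The initial energy is then finite and $G,J\in L^2(\mathbb R^4)$, so ${\cal E}<\infty$.

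For $x$ in the unit ball, $y=x-sn$ and large $s$,
\[
n^\nu G_{\nu0}(y)=-h({\bf y})\,\frac{\omega\cdot{\bf y}}{\langle{\bf y}\rangle}
\ge\tfrac12h({\bf y})\ge\tfrac12\,\mu\big(\{|\omega'-\omega|\le1/s\}\big).
\]
In the last step we kept only $s\le t\le s+1$. For $\omega\in Z$ the integral of the right side over $s$ diverges.

For a single direction $\omega$, take the source-free Maxwell field with
\[
{\bf E}(x)=\int d^3k\,f({\bf k})\,\boldsymbol\epsilon({\bf k})\,\sin({\bf k}\cdot{\bf x}-|{\bf k}|x^0).
\]
Here $\theta$ is the angle between ${\bf k}$ and $\omega$, and $\boldsymbol\epsilon\perp{\bf k}$ is the unit vector with $\boldsymbol\epsilon\cdot\omega=\sin\theta$. Let $f=1/[\theta\ln(1/\theta)]$ for $1<|{\bf k}|<2$ and $\theta<1/2$, and $f=0$ elsewhere. Since $f\in L^2$ has compact support, the field is smooth and has finite energy.

Smear $\int_0^S\omega\cdot{\bf E}(x-sn)\,ds$ with an even test function $\eta(x)$ of unit integral, so narrow that $\hat\eta\ge1/2$ on these modes. With $\gamma=|{\bf k}|(1-\cos\theta)$, the result is
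\[
\int d^3k\,f\,\hat\eta\,\sin\theta\,\frac{1-\cos S\gamma}{\gamma}.
\]
The integrand is non-negative. Restrict it to $\theta>\delta$ and use the Riemann--Lebesgue lemma. The lower limit as $S\to\infty$ is then at least a fixed positive multiple of $\int_\delta^{1/2}d\theta/[\theta\ln(1/\theta)]$, which is unbounded as $\delta\to0$. So Eqn.~(\ref{phys}) diverges for $\mu=0$, even as a distribution.
\end{proof}

The condition $j\in L^1(\Sigma)$ in Theorem~\ref{T1} cannot be replaced by $j\in L^p(\Sigma)$ for any $p>1$. Take the Abelian field $A_0=A_3=0$, $A_i=\ln(1+s^2)\,\partial_i\eta(z)$, where $s=(x^0-x^3)/2$ and $\eta\ne0$ is smooth with compact support. Then $\beta=0$, while $\alpha$ and $j$ decay like $1/s$. So $\Phi<\infty$, $j\in L^p$ for all $p>1$, and the field strength vanishes at light-cone infinity. Nevertheless $A_i$ has no limit.

\head{Residual gauge freedom and the light-like Wilson line.}
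On $\Sigma$, the transformations that preserve $A_s=0$ depend only on $z$. By Theorem~\ref{T1}(b), the transformation $U^{-1}_{\rm ret}$ removes the retarded boundary field, and only global color rotations then remain. This establishes the picture of residual freedom proposed in \cite{AZ} on every front that satisfies our hypotheses. It also follows that the gluon helicity and canonical quark orbital AM densities,
\[
\epsilon^{ik}\langle G^{+i},A^{\rm phys}_k\rangle,\qquad
\epsilon^{ik}\,\bar\psi\gamma^+z_i\big(i\partial_k+gA^{\rm pure}_k\big)\psi ,
\]
are gauge invariant and locally integrable for smooth $\psi$.

The two ends are related by $W(z)=U_{\rm adv}^{-1}(z)U_{\rm ret}(z)$. This is the infinite light-like Wilson line completed by the transverse links of \cite{BJY}. It is the light-front counterpart of color memory \cite{PRS}. Since $\partial_iW=igU_{\rm adv}^{-1}(a_i^{\rm ret}-a_i^{\rm adv})U_{\rm ret}$, Eqn.~(\ref{memory}) shows that $W$ is Lipschitz when $j=0$:
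\begin{equation}
|W(z)-W(z')|\le Cg^2M\,|z-z'|,\qquad
1-\frac1N\,{\rm Re\,tr}\,W(z)W^\dagger(z')\le Cg^4M^2|z-z'|^2 .
\end{equation}
Thus a source-free field is transparent to color dipoles much smaller than $1/(g^2M)$, however strong it is locally.

\head{Conclusions.}
We have derived the boundary behavior on which the light-cone decomposition rests. Finite energy flux and an integrable current suffice for the components tangent to a light front, for fields of any strength. The dependence on the boundary prescription is bounded by Eqn.~(\ref{memory}). The full four-component statement is false in general, even for source-free fields of finite energy, but it holds outside a set of directions of zero capacity.

The results concern smooth classical fields, and we have not addressed the renormalization of the corresponding operators. We obtain the AM densities locally and make no claim about their integrals over the whole front. The capacity bound is optimal among fields with ${\cal E}<\infty$; whether it can be reduced for source-free fields remains open.

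\end{document}
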